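\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbf N}
\newcommand{\LL}{\mathcal L}
\newcommand{\half}{\tfrac12}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\begin{center}
{\Large Action principles for Bianchi cosmologies of class B}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hilbert action, restricted to a Bianchi model of class B, is known to give wrong field equations. Schirmer derived from it constraints which generate automorphisms, but was left with a choice between Einstein's equations and the action principle. We prove that no other first order Lagrangian removes this conflict, except in type V. For every other class B type, including the exceptional one, and for any cosmological constant, a Lagrangian which has an open set of vacuum solutions among its extremals implies no evolution equation at all. The statement is local and assumes no symmetry or algebraic form of the Lagrangian. It holds with and without shift, and for the analogous groups in every dimension. In type V an action exists whose constraints generate all inner automorphisms.
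\end{abstract}

\section{Non-unimodular Lie groups}

We begin with the notation for the groups. A Lie algebra of class B has a two-dimensional abelian ideal \cite{EM}. We allow this ideal any dimension $n\ge2$:
\[
\g=\R e_0\oplus\R^n,\qquad [e_0,y]=-Dy,\qquad [y,y']=0,\qquad \tr D=1 .
\]
For $n=2$ the Bianchi types, labelled as in \cite{Schirmer}, are the following.
\begin{center}
\begin{tabular}{c|l}
type & matrix $D$\\ \hline
V & scalar\\
IV & Jordan block\\
VI$_a$, with III $=$ VI$_1$ & eigenvalues $(a\pm1)/2a$\\
VII$_a$ & eigenvalues $(a\pm i)/2a$
\end{tabular}
\end{center}
The eigenvalue $-1$ occurs only for $a=1/3$. This is the exceptional type, usually called VI$_{-1/9}$.

For $Y\in\R^n$ the map $T_Y$ with $T_Ye_0=Y$ and $T_Y\R^n=0$ is a traceless derivation. We call it a translation. Since $\ad_y=T_{Dy}$, all translations are inner if $D$ is invertible.

We describe a left invariant metric $q$ by its restriction $h$ to $\R^n$, the vector $e_0-m$ orthogonal to $\R^n$, and the length $e^\ell$ of this vector. Put
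\[
\sigma=\half\ln\det h,\qquad D^*=h^{-1}D^Th,\qquad S=\half(D+D^*).
\]
In the basis $(e_0-m,e_1,\dots,e_n)$ the Ricci endomorphism is block diagonal:
\begin{equation}\label{ric}
\Ric=e^{-2\ell}\operatorname{diag}\big(-\tr S^2,\ \half[D,D^*]-S\big),\qquad R=-e^{-2\ell}(1+\tr S^2).
\end{equation}

\hd{Lemma 1} If $D$ is not scalar, there is a basis of $\R^n$ in which all off-diagonal entries $d_{ij}$ of $D$ are non-zero. Small changes of such a basis move the diagonal of $D$ in every traceless direction.

\hd{Proof} Take $y$ such that $y$ and $Dy$ are independent. In a basis with $e_j=y$ and $e_i=Dy$ one has $d_{ij}=1$. So none of the rational functions $d_{ij}$ of the basis vanishes identically. An elementary change of basis with parameter $s$ adds $sd_{ij}$ to one of $d_{ii},d_{jj}$ and subtracts it from the other.\hfill$\Box$

\section{Kinematical preliminaries}

As in \cite{Schirmer}, a homogeneous spacetime is given by $q(t)$, a lapse $N(t)>0$ and a shift generating automorphisms. The shift is represented by a derivation $A(t)$ of $\g$, and the extrinsic curvature is
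\[
K=\tfrac1{2N}\,q^{-1}(\dot q+A^Tq+qA).
\]
The constraints are
\[
(\tr K)^2-\tr K^2+R=2\Lambda,\qquad
\Div K\,(y):=\tr(K\ad_y)-\tr\ad_{Ky}=0\quad(y\in\g).
\]
A time-dependent automorphism removes the shift. The evolution equation then reads $(VK)\dot{}=-NV(\Ric-2\Lambda/n)$, with $V=e^{\ell+\sigma}$.

Take $A=0$ and $N=\sqrt\eps\,V$ with constant $\eps$. Put $k=\half h^{-1}\dot h$ and $J=e^{\sigma-\ell}h\dot m/N$. In the moving basis used in (\ref{ric}),
\[
NK=\begin{pmatrix}\dot\ell&\half\sqrt\eps\,J^T\\[2pt] \half\sqrt\eps\,e^{2\ell}h^{-1}J&k\end{pmatrix},
\]
and the motion of the basis adds $[T_{\dot m},NK]$ to the derivative of this matrix. Einstein's equations therefore say that $J$ is constant, that $(D^T+1)J=0$, and that
\begin{align}
\dot\ell&=\tr kD,\label{mom}\\
2\dot\ell\dot\sigma+\dot\sigma^2-\tr k^2&=\eps U,\label{ham}\\
\dot k&=\eps F,\label{evo}
\end{align}
where
\begin{align*}
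U&=e^{2\sigma}(1+\tr S^2)+e^{2\ell}\big(2\Lambda e^{2\sigma}+\half J^Th^{-1}J\big),\\
F&=e^{2\sigma}\big(S-\half[D,D^*]\big)+e^{2\ell}\big(\tfrac{2\Lambda}{n}e^{2\sigma}+\half h^{-1}JJ^T\big).
\end{align*}
The equation for $\ddot\ell$ follows from (\ref{mom}) and (\ref{evo}), and these two equations propagate (\ref{ham}). For a general lapse the constraints are (\ref{mom}) and (\ref{ham}) with $\eps=N^2/V^2$. The twist $J$ vanishes unless $-1$ is an eigenvalue of $D$.

We treat two choices of variables $(q,\NN)$.
\begin{itemize}
\item[(a)] $J$ is fixed, $q=(\ell,h)$ and $\NN=N$. For $J=0$ this is the usual minisuperspace of block diagonal metrics with zero shift.
\item[(b)] $q$ is any left invariant metric and $\NN=(N,A)$, where $A$ ranges over a linear space of derivations containing the translations.
\end{itemize}
Case (b) includes the full automorphism algebra and its unimodular part, both used in \cite{Schirmer}. For $n=2$ it also includes the inner derivations, completed in type III by the missing translation.

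In both cases let $\mathcal C$ be the set of pairs $(q,K)$, $K\neq0$, which satisfy the constraints. In (a), $K$ stands for $(\dot\ell,k)/N$. On the solutions of the momentum constraints the form $(\tr K)^2-\tr K^2$ is Lorentzian, because the identity matrix is such a solution. Hence $\mathcal C$ is a manifold and $(q,K)\mapsto q$ is a submersion. Vectors tangent to its fibres are called vertical. We write $X$ for the vector field of Einstein's equations on $\mathcal C$ with unit lapse and zero shift.

\hd{Definition} The manifold $\mathcal Z$ of constrained data consists of all $(t,q,\NN,\dot q,\dot\NN)$ with $(q,K)\in\mathcal C$.

\section{Action principles for homogeneous models}

Hawking \cite{Hawking} and MacCallum and Taub \cite{MT} found that the restricted Hilbert action fails in class B. The missing term is a non-potential force \cite{Sneddon,Jantzen,RW}. Fels and Torre \cite{FT} characterized the group actions for which restriction works for all invariant Lagrangians. Schirmer \cite{Schirmer} showed that the restricted action produces constraints generating automorphisms, but his evolution equations differ from Einstein's by the same force.

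These results concern the restricted Lagrangian. They leave open whether a different one gives the right equations, a question raised explicitly by Pons and Shepley \cite{PS}. Lagrangians are known for special subfamilies \cite{RW,UJR}. The closest negative result we know is that of Krasi\'nski \cite[Appendix D]{Kras}, who excludes Lagrangians of Hilbert type for a reduced system of rotating dust models. We answer the question for the vacuum equations without any ansatz.

\hd{Theorem} Let $D$ be non-scalar and $\Lambda$ arbitrary. In case (a) or (b), let $\LL(t,q,\NN,\dot q,\dot\NN)$ be a $C^3$ function defined near an open set $\mathcal O\subset\mathcal Z$. Suppose that every solution of Einstein's equations with data in $\mathcal O$ is an extremal of $\LL$. Then every curve with data in $\mathcal O$ is an extremal of $\LL$.

\medskip
Curves with constrained data are far more numerous than Einstein solutions. Where $U\ne0$, one can choose $h(t)$ freely and obtain $\ell$ and $N$ from (\ref{mom}) and (\ref{ham}). So the Euler--Lagrange equations cannot imply the evolution equations, even if the constraints are imposed by hand.

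The first step of the proof is the translation into a conserved two-form. This is standard in the inverse problem of the calculus of variations \cite{Douglas,Crampin,Henneaux}; see \cite{BFM} for constrained systems. Let
\[
\Theta=\LL\,dt+\LL_{\dot q}(dq-\dot q\,dt)+\LL_{\dot\NN}(d\NN-\dot\NN\,dt),
\]
and let $\Omega$ be the pull-back of $d\Theta$ to $\mathcal O$.

\hd{Lemma 2} Under the hypothesis of the theorem, $\Omega$ is locally the pull-back of a closed two-form $\omega$ on an open subset of $\mathcal C$. The kernel of $\omega$ contains $X$ and the generators $A^\sharp$ of the admitted automorphisms, and $\omega$ vanishes on pairs of vertical vectors. If $\Omega=0$, every curve with data in $\mathcal O$ is an extremal.

\hd{Proof} Along any curve, the contraction of its tangent with $d\Theta$ is a combination of $dq-\dot q\,dt$ and $d\NN-\dot\NN\,dt$. The coefficients are the Euler--Lagrange expressions. Since $\mathcal Z$ submerges onto the space of $(t,q,\NN)$, the last assertion follows.

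Use $t$, a point of $\mathcal C$, $\NN$ and $\dot\NN$ as coordinates on $\mathcal Z$. An Einstein solution has the tangent
\[
\partial_t+NX+A^\sharp+\dot\NN\,\partial_\NN+\ddot\NN\,\partial_{\dot\NN},
\]
and this lies in $\ker\Omega$. As $\ddot\NN$ is arbitrary, $\partial_{\dot\NN}\in\ker\Omega$. Being closed, $\Omega$ is then independent of $\dot\NN$. Varying $\dot\NN$ shows in the same way that $\partial_\NN\in\ker\Omega$ and that $\Omega$ is independent of $\NN$. Varying $\NN$ puts $X$, $A^\sharp$ and $\partial_t$ into the kernel, so $\Omega$ descends to $\mathcal C$. Finally, $\Theta$ vanishes on the sets on which $t,q,\NN$ are constant.\hfill$\Box$

\medskip
It remains to prove $\omega=0$. Until the end of the proof of Proposition 2 we consider case (a).

Take $\sigma$ as time, denote $d/d\sigma$ by a prime, and normalize $\tr k=1$. The equations become
\begin{equation}\label{proj}
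\ell'=\tr kD,\qquad h'=2hk,\qquad k'=\eps\,(F-k\tr F),
\end{equation}
where $\eps$ is now the function defined by (\ref{ham}) with $\dot\sigma=1$. This is a rational vector field, again called $X$, on the space $M$ of triples $(e^{2\ell},h,k)$ with $hk$ symmetric and $\tr k=1$. An open dense part of $\mathcal C$ is locally diffeomorphic to open subsets of $M$ on which $\eps>0$. But $X$ is regular at $\eps=0$ too, wherever $U\ne0$.

Let $\mathcal N_x$ be the space of alternating forms on $T_xM$ which have $X$ in their kernel and vanish on the vertical spaces carried to $x$ by the flow for small times. Lemma 2 gives $L_X\omega=0$, hence $\omega_x\in\mathcal N_x$.

By analyticity, the last condition in the definition of $\mathcal N_x$ says that the form annihilates all Lie derivatives $L_X^j(Y\wedge Y')$, $j\geq0$, where $Y,Y'$ run through a rational frame of vertical fields. These are linear equations with rational coefficients. Consequently:
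\begin{quote}
$(*)$\quad $\dim\mathcal N_x$ takes its minimum on a Zariski open dense subset of $M$. Near every point where the minimum is attained, the spaces $\mathcal N_x$ have a regular rational frame.
\end{quote}
Thus information about $\mathcal N_x$ at $\eps=0$ controls $\omega$ on every open set of physical solutions. Testing an invariant on the variational equations of one explicit solution is in the spirit of Ziglin \cite{Ziglin}.

\section{Perturbations of Kasner solutions}

From now on $D$ is not scalar, until stated otherwise. On the slice $\Sigma=\{\sigma=0\}\subset M$ we use the function $\eps$ and the one-form
\[
\vartheta=d\ell-\half\tr(kh^{-1}dh).
\]
The orbits with $\eps=0$ are of Kasner form. In an orthonormal eigenbasis of $k$ at $\sigma=0$,
\begin{gather*}
k=P=\operatorname{diag}(p_1,\dots,p_n),\qquad h=z^2,\quad z=e^{\sigma P},\qquad \ell=\ell_0+p_0\sigma,\\
\textstyle\sum p_i=1,\qquad p_0=\sum p_id_{ii}=\half\big(\sum p_i^2-1\big).
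\end{gather*}
Put $p_{ij}=p_i-p_j$, $x_{ij}=e^{p_{ij}\sigma}$ and $\nu=\operatorname{diag}(p_i-d_{ii})$. The matrix $\nu$ is traceless, and the last relation says $|\nu|^2=1+\sum d_{ii}^2$.

We call a Kasner point of $\Sigma$ {\em generic} if $U\neq0$, all off-diagonal $d_{ij}$ are non-zero, and $1,p_0,p_{12},\dots,p_{n-1,n}$ are linearly independent over $\mathbb Q$. Generic points exist, and they are dense among the Kasner points near any one of them. Indeed, for a basis as in Lemma 1 the relations define a non-empty sphere of exponents $p_i$, on which $P$ is never scalar. By adjusting the basis one can therefore move the $p_i$ freely in the plane $\sum p_i=1$. As $p_0$ is quadratic in them, each rational relation excludes only a proper algebraic subset. Finally $U>0$ for very negative $\ell_0$.

Fix a generic point. Identify its tangent space in $\Sigma$ with the space $W$ of linearized solutions at fixed $\sigma$. Write
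\[
\delta h=2z\xi z,\qquad c=\delta\ell-\tr P\xi,
\]
with $\xi$ symmetric and traceless. Then $\vartheta=c(0)$ and $\delta k=z^{-1}(\xi'+[P,\xi])z$. Let $\hat D=zDz^{-1}=(d_{ij}x_{ij})$, and let $\hat S$ be its symmetric part. Linearizing (\ref{proj}) and (\ref{ham}) gives, with constant $\delta\eps$,
\begin{align}
\xi''-[P,[P,\xi]]&=\delta\eps\,e^{2\sigma}\big(\hat S-P-\half[\hat D,\hat D^T]\big)+\dots,\label{l1}\\
c'&=\half\delta\eps\,e^{2\sigma}(1+\tr\hat S^2)+\dots,\label{l2}\\
c'+\tr P\xi'&=\tr\big((\xi'+[P,\xi])\hat D\big).\label{l3}
\end{align}
Here and below, dots stand for the terms involving $\Lambda$ or $J$. They carry the factor $e^{2\ell}$, and their remaining exponents are rational combinations of $1$ and the $p_{ij}$. By genericity they are linearly independent of all displayed terms. For the same reason we may compare coefficients of $\sigma$, of $e^{2\sigma}$ and of the monomials in the $x_{ij}$.

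The subspace $W^0=\{\delta\eps=0\}$ consists of the solutions with constant $c$ and
\[
\xi_{ij}=B_{ij}x_{ij}+B_{ji}x_{ji}\quad(i\ne j),\qquad \xi_{\rm diag}=\alpha+\sigma\beta,\qquad
\tr\nu\beta=2\sum_{i\ne j}p_{ij}d_{ji}B_{ij}.
\]
The last condition is (\ref{l3}). We use the following vectors, all unmentioned constants being zero:
\begin{itemize}
\item $E_{ij}$, with $B_{ij}=1$ and $\beta=2p_{ij}d_{ji}\,\nu/|\nu|^2$;
\item $a_\eta$, with $\alpha=\eta$, for traceless diagonal $\eta$;
\item $b_\eta$, with $\beta=\eta$, for traceless diagonal $\eta\perp\nu$;
\item $C$, with $c=1$.
\end{itemize}

Integrating each exponential in (\ref{l1}) and (\ref{l2}) gives a solution $Z$ with $\delta\eps=1$, of the form $(\xi,c)=e^{2\sigma}(\zeta,\gamma)+\dots$ It also satisfies (\ref{l3}). Indeed, the difference of the two sides is constant by propagation of the constraint, and it is a sum of non-constant exponentials. Explicitly, for $i\neq j$,
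\begin{gather*}
\zeta_{ij}=g_{ij}x_{ij}+g_{ji}x_{ji}-\frac18\sum_{l\ne i,j}\left(\frac{d_{il}d_{jl}\,x_{il}x_{jl}}{(1+p_{il})(1+p_{jl})}-\frac{d_{li}d_{lj}\,x_{li}x_{lj}}{(1+p_{li})(1+p_{lj})}\right),\\
g_{ij}=\frac{d_{ij}(1+d_{ii}-d_{jj})}{8(1+p_{ij})}.
\end{gather*}
We collect the other components in $f=\gamma C+a_{\zeta_{\rm diag}}$. Let $\eta_{ij}$ be the diagonal matrix with entries $1$ at $i$ and $-1$ at $j$. Then $f=f_0+\sum_{i\ne j}x_{ij}^2f_{ij}$, where
\[
f_0=\tfrac14\Big(|\nu|^2+\sum_{i<j}d_{ij}d_{ji}\Big)C-\tfrac14a_\nu,\qquad
f_{ij}=\frac{d_{ij}^2}{8(1+p_{ij})}\Big(C-\frac{a_{\eta_{ij}}}{1+p_{ij}}\Big).
\]

The vertical space $V_\sigma\subset W$ at time $\sigma$ is given by $\xi(\sigma)=0$ and $c(\sigma)=0$. It is spanned by
\begin{align*}
u_{ij}&=x_{ji}E_{ij}-x_{ij}E_{ji}-\sigma\tau_{ij}a_\nu,\qquad \tau_{ij}=2p_{ij}(d_{ij}x_{ij}+d_{ji}x_{ji})/|\nu|^2,\\
u_\eta&=b_\eta-\sigma a_\eta\qquad(\eta\perp\nu),\\
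v&=Z-e^{2\sigma}\,\Xi+\dots
\end{align*}
Here $\Xi\in W^0$ is a solution whose value at time $\sigma$ is $(\zeta,\gamma)$. We take
\[
\Xi=\sum_{i\neq j}G_{ij}E_{ij}+f-\sigma\tau a_\nu,\qquad \tau=\frac2{|\nu|^2}\sum_{i\neq j}p_{ij}d_{ji}G_{ij},
\]
where the $G_{ij}$ are polynomials in the $x_{kl}$ with $G_{ij}x_{ij}+G_{ji}x_{ji}=\zeta_{ij}$. For $n=2$ we choose $G_{ij}=g_{ij}$. The letters $u,u'$ will denote any of the $u_{ij},u_\eta$.

The next lemma will be used twice. It involves the functions
\[
I_{ij}=\frac{p_{ij}^2}{2}\Big(\frac{d_{ij}x_{ij}}{1+p_{ij}}-\frac{d_{ji}x_{ji}}{1-p_{ij}}\Big).
\]
For $n=2$ we abbreviate $p=p_{12}$, $\Delta=d_{11}-d_{22}$, $r=p-\Delta$ and $d=d_{12}d_{21}$. Then $\nu=\half r\eta_{12}$ and $r^2=3+\Delta^2$.

\hd{Lemma 3} Let $\lambda\in\R$, and let $\omega$ be an alternating form on $W^0$ such that for all $\sigma$ near $0$
\[
\omega(u,u')=0,\qquad \omega(u_\eta,\Xi)=0,\qquad \omega(u_{ij},\Xi)=\lambda I_{ij}.
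\]
If $\lambda=0$, then $\omega=0$. If $\lambda\ne0$, then $n=2$ and $\omega(E_{12},E_{21})=-2\lambda r(1-p^2)/d$.

\hd{Proof} The coefficients of $\sigma^0$ and $\sigma^2$ in $\omega(u,u')$ give
\[
\omega(E_{ij},E_{kl})=0\quad(\{i,j\}\ne\{k,l\}),\qquad
\omega(E_{ij},b_\eta)=\omega(b_\eta,b_{\eta'})=\omega(a_\eta,a_{\eta'})=0,
\]
the last equation for all traceless $\eta,\eta'$. Let $\mathcal F$ be the span of $C$ and all $a_\eta$. Put $\varphi_{ij}=\omega(E_{ij},\cdot)|_{\mathcal F}$ and $w_{ij}=\omega(E_{ij},E_{ji})$. The coefficient of $\sigma^0$ in $\omega(u_{ij},\Xi)$ yields
\begin{equation}\label{key}
x_{ji}\,\varphi_{ij}(f)-x_{ij}\,\varphi_{ji}(f)+w_{ij}\zeta_{ij}=\lambda I_{ij}.
\end{equation}

{\em The case $n\ge3$.} For $l\ne i,j$, each of the monomials $x_{ji}^3$, $x_{ji}x_{jl}^2$ and $x_{ji}x_{li}^2$ occurs only once in (\ref{key}). So $\varphi_{ij}$ annihilates $f_{ji}$, $f_{jl}$ and $f_{li}$.

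These vectors span $\mathcal F$ as $l$ varies. To see this, rescale $f_{kl}$ to $\tilde f_{kl}=(1+p_{kl})C-a_{\eta_{kl}}$ and note that $\tilde f_{jl}+\tilde f_{li}-\tilde f_{ji}=C$. Hence all $\varphi_{ij}$ vanish. The monomial $x_{il}x_{jl}$ in (\ref{key}) now gives $w_{ij}=0$, and so $\lambda=0$. Thus all $E_{ij}$ lie in the kernel of $\omega$.

The coefficient of $\sigma^0$ in $\omega(u_\eta,\Xi)$ is $\omega(b_\eta,f)$, so the $b_\eta$ lie in the kernel too. The coefficients of $\sigma$ in $\omega(u_{ij},\Xi)$ and $\omega(u_\eta,\Xi)$ finally give $\omega(a_\nu,C)=\omega(a_\eta,C)=0$. Hence $\omega=0$.

{\em The case $n=2$.} With $x=x_{12}$ and $a=a_{\eta_{12}}$, a basis of $W^0$ is $E_{12},E_{21},a,C$. We have $8f_0=(r^2+2d)C-ra$ and
\begin{align*}
u_{12}&=x^{-1}E_{12}-xE_{21}-\tfrac{2p\sigma}{r}(d_{12}x+d_{21}x^{-1})\,a,\\
\Xi&=g_{12}E_{12}+g_{21}E_{21}+f-\tfrac{2p\sigma}{r}(d_{21}g_{12}-d_{12}g_{21})\,a .
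\end{align*}
In $\omega(u_{12},\Xi)$ the coefficient of $\sigma x^3$ gives $\omega(a,C)=0$. The coefficients of $\sigma x$ and $\sigma x^{-1}$ then show that $d_{12}\varphi_{12}(a)+d_{21}\varphi_{21}(a)$ vanishes when multiplied by $g_{12}$ or by $g_{21}$. These two numbers are not both zero. So for some $\chi$,
\[
\varphi_{12}(a)=d_{21}\chi,\qquad \varphi_{21}(a)=-d_{12}\chi .
\]
The coefficients of $x^{-3}$ and $x^{3}$ in (\ref{key}) give
\[
\varphi_{12}(C)=-\frac{d_{21}\chi}{1-p},\qquad \varphi_{21}(C)=-\frac{d_{12}\chi}{1+p}.
\]
The coefficients of $x$ and $x^{-1}$ on the left of (\ref{key}) are
\[
\varphi_{12}(f_{12})-\varphi_{21}(f_0)+w_{12}g_{12},\qquad
\varphi_{12}(f_0)-\varphi_{21}(f_{21})+w_{12}g_{21}.
\]
Insert the values just found and multiply by $8(1+p)/d_{12}$ and $8(1-p)/d_{21}$ respectively. The two equations become
\[
(1\pm\Delta)(w_{12}-r\chi)\mp\frac{2dp^2}{1-p^2}\,\chi=\pm4\lambda p^2 .
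\]
Their sum gives $w_{12}=r\chi$, and then $\chi=-2\lambda(1-p^2)/d$. For $\lambda=0$ all six components of $\omega$ vanish.\hfill$\Box$

\hd{Proposition 1} At a generic Kasner point $x$, every element of $\mathcal N_x$ restricts on $\Sigma$ to a multiple of $d\eps\wedge\vartheta$. Moreover the spaces $V_\sigma$ span $W$.

\hd{Proof} For $\omega\in\mathcal N_x$ the equation $\omega(u,v)=0$ splits into $\omega(u,Z)=0$ and $\omega(u,\Xi)=0$. Lemma 3 with $\lambda=0$ gives $\omega|_{W^0}=0$.

Comparing coefficients shows that the vectors $u$, for varying $\sigma$, span the kernel of $c$ in $W^0$. So $\omega(\cdot,Z)$ is a multiple of $c$ on $W^0$, which is the first claim. Since $\gamma\not\equiv0$, the vectors $v$ add $Z$ and $C$ to this span.\hfill$\Box$

\medskip
If the inner derivation $\ad_{e_0}$ is admitted as a shift, this already gives $\omega=0$. Up to sign its generator has $\xi=\hat S-P$ and $\delta\ell=-p_0$, hence $c=1$. It is therefore not in the kernel of $d\eps\wedge\vartheta$. Without such a shift we need one more order in $\eps$.

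\hd{Proposition 2} A closed $C^1$ two-form $\omega$ on an open subset of $M$ vanishes if $\omega_x\in\mathcal N_x$ wherever $X$ is regular.

\hd{Proof} Suppose $\omega\ne0$. By $(*)$ and Proposition 1, the minimal dimension of $\mathcal N_x$ is one, and it is attained at the generic Kasner points. Let $\hat\omega$ be a rational generator which is regular and non-zero at such a point. After multiplication by a local analytic factor, its restriction to $\Sigma$ is
\[
\hat\omega=d\eps\wedge\vartheta+\eps\,\omega_1
\]
with $\omega_1$ analytic. We first determine $\omega_1$ on $W^0$.

Return to the time $t$ of (\ref{mom})--(\ref{evo}), with $\sigma=0$ and $\dot\sigma=1$ at $t=0$. For a variation with $\delta\eps=0$, taken at fixed $t$, put
\[
\vartheta(t)=\dot\sigma\,\delta\ell+(\dot\ell+\dot\sigma)\,\delta\sigma-\half\tr(kh^{-1}\delta h).
\]
Using (\ref{ham}) and (\ref{evo}), its derivative is
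\[
\dot\vartheta=\eps\big(\tr F\,\delta\ell+(\tr FD+\tr F)\,\delta\sigma-\half\tr(Fh^{-1}\delta h)+\half\delta U\big).
\]
Continue $u$ and $v$ to vertical vectors at time $\sigma$ along solutions with small $\eps$, keeping $d\eps(u)=0$ and $d\eps(v)=1$. At $\eps=0$ the variation $u$ has $\delta\sigma=0$, $\delta\ell=\tr P\xi$ and $\delta\tr S^2=\tr(\xi[\hat D,\hat D^T])$. Hence
\[
\dot\vartheta=\eps\,e^{2\sigma}\tr\xi\big(P-\hat S+[\hat D,\hat D^T]\big)+\dots+O(\eps^2).
\]
At the time at which $u$ is vertical, its variation at fixed $t$ is an $O(\eps)$ multiple of the velocity. There $\vartheta=O(\eps^2)$ by (\ref{ham}). The equations $\hat\omega(u,u')=0$ and $\hat\omega(u,v)=0$ therefore give, at $\eps=0$, $\omega_1(u,u')=0$ and
\[
\omega_1(u,v)=-\int_0^\sigma e^{2s}\tr\xi_u\big(P-\hat S+[\hat D,\hat D^T]\big)\,ds+\dots
\]
Write $\int^\sigma$ for the primitive without constant term. Comparing the coefficients of $e^{2\sigma}$, we get
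\[
\omega_1(u,\Xi)=e^{-2\sigma}\int^\sigma e^{2s}\tr\xi_u\big(P-\hat S+[\hat D,\hat D^T]\big)\,ds .
\]

On $W^0$ the form $-d\vartheta$ is the Wronskian $\Wr(\xi,\tilde\xi)=\tr(\xi'\tilde\xi-\xi\tilde\xi')$. It vanishes on the pairs $u,u'$. Green's identity for (\ref{l1}) gives
\[
\Wr(u,\Xi)=\tr\xi_u'\zeta=e^{-2\sigma}\int^\sigma e^{2s}\tr\xi_u\big(P-\hat S+\half[\hat D,\hat D^T]\big)\,ds .
\]
So $\omega_2=\omega_1-2\Wr$ satisfies $\omega_2(u,u')=0$ and
\[
\omega_2(u,\Xi)=e^{-2\sigma}\int^\sigma e^{2s}\tr\xi_u(\hat S-P)\,ds .
\]
For $u_\eta$ the integrand vanishes, since $\eta\perp\nu$. For $u_{ij}$ one has $\xi_{ij}(s)=2\sinh(p_{ij}(s-\sigma))$ and $\xi_{\rm diag}(s)=(s-\sigma)\tau_{ij}\nu$, and the right side equals $I_{ij}$. Thus Lemma 3 applies with $\lambda=1$. For $n\ge3$ this is a contradiction.

Let $n=2$. Since $\Wr(E_{12},E_{21})=4p$, the lemma gives
\begin{equation}\label{psi}
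\psi:=\frac{\omega_1(E_{12},E_{21})}{\Wr(E_{12},E_{21})}
=2-\frac{r(1-p^2)}{2pd}
=2-\frac{4(p^2+3)(p^2-1)}{(p^2-3)^2-4(1-4\det D)\,p^2}.
\end{equation}
Here we used $\Delta=(p^2-3)/2p$, $r=(p^2+3)/2p$ and $\Delta^2+4d=1-4\det D$. By density, (\ref{psi}) holds at all nearby Kasner points. The right side equals $10/3$ at $p=0$ and tends to $-2$ as $p\to\infty$. So $\psi$ is not locally constant, and we may assume $\psi\ne0$ at our point.

We now use $d\omega=0$. Near our point, $\hat\omega$ has rank at least four on $\Sigma$ for $\eps\ne0$. Where the rank is at least four, the equation $d\hat\omega=\phi\wedge\hat\omega$ has at most one solution $\phi$. On an open set where $\omega$ is a non-zero multiple of the rational generator, it has a closed solution. By Cramer's rule this solution is rational, so both $d\hat\omega=\phi\wedge\hat\omega$ and $d\phi=0$ hold identically. Near our point $\phi$ is meromorphic on $\Sigma$, with poles only at $\eps=0$. Expanding in powers of $\eps$ and using $d\phi=0$, one finds
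\[
\phi=\mu\,d\eps/\eps+dG,
\]
where $\mu$ is constant and $G$ is meromorphic with poles only at $\eps=0$.

Extend $E_{12},E_{21}$ to analytic vector fields in $\ker d\eps\cap\ker\vartheta$. Choose an analytic field $T$ with $d\eps(T)=1$ and $\omega_1(T,E_{12})=\omega_1(T,E_{21})=0$, which is possible because $\psi\ne0$. Evaluating $d\hat\omega=\phi\wedge\hat\omega$ on $T,E_{12},E_{21}$ gives
\[
\eps\,\phi(T)=1+1/\psi+O(\eps).
\]
The right side is bounded, so $G$ has no pole and $1+1/\psi=\mu$. This contradicts (\ref{psi}).\hfill$\Box$

\hd{Proof of the theorem} In case (a), Proposition 2 gives $\omega=0$ on a dense set, hence everywhere. Lemma 2 finishes the proof.

In case (b), the translations lie in the kernel of $\omega$ and act by shifting $m$. So $\omega$ descends to the quotient, which is foliated by the invariant leaves $J={\rm const}$. Each leaf is the manifold $\mathcal C$ of case (a), and so $\omega$ vanishes on it.

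On a dense set, vertical vectors $Y$ realize every admissible value of $dJ$. The restriction of $\omega(Y,\cdot)$ to a leaf depends only on $dJ(Y)$, so it is a one-form invariant under the flow. It annihilates $X$ and the vertical vectors. By Proposition 1 and the rank argument which gave $(*)$, these vectors and their images under the flow span the tangent space of the leaf on a dense set. So the one-form is zero. Finally $\omega(Y,Y')=0$ for vertical $Y,Y'$. Hence $\omega=0$, and Lemma 2 applies again.\hfill$\Box$

\section{Hamiltonian formulation of class B models}

The obstruction does not come from a singular Legendre transformation. Suppose that momenta $\pi$, given as $C^2$ functions on $\mathcal O$, turn the Einstein solutions into extremals of $\int(\pi\dot q-H(t,q,\pi,\NN))\,dt$. The proof applies unchanged to $\Theta=\pi\,dq-H\,dt$. For non-scalar $D$ it shows that $d\pi\wedge dq-dH\wedge dt$ vanishes on $\mathcal O$. The space of solutions then carries no canonical pair.

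For scalar $D$, the group of hyperbolic space, the situation is different. Here the momentum constraint is holonomic, and a reduced Hamiltonian for type V is known \cite{RW}. We give a version with shift, which completes the classification.

\hd{Proposition 3} Let $D=1/n$, let $A$ range over the inner derivations, and let $\kappa$ be the traceless part of $k$. The extremals of
\[
\LL=e^{(n+1)\ell}\Big[\frac{\tr\kappa^2-n(n+1)\dot\ell^2}{N}+N(R-2\Lambda)+N|\Div K|^2\Big]
\]
are exactly the Einstein solutions. The secondary constraints are first class and consist of a Hamiltonian constraint and the momentum mapping of the inner automorphism group.

\hd{Proof} The map $A\mapsto\Div K$ is an affine bijection onto $\g^*$. Varying $A$ therefore gives $\Div K=0$, and the last term of $\LL$ drops out of the other equations. The remaining terms depend only on $N$, $\ell$ and the unimodular part of $h$, which are invariant under inner automorphisms. So we may take $A=0$. Then $\Div K=0$ means $\dot m=0$ and $\dot\sigma=n\dot\ell$.

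Variation of $N$ gives the Hamiltonian constraint. Variation of the unimodular part of $h$ gives $(e^{(n+1)\ell}\kappa/N)\dot{}=0$, the traceless part of the evolution equation. For $N=1$, variation of $\ell$ together with the constraint gives
\[
\ddot\ell+(n+1)\dot\ell^2=(e^{-2\ell}+2\Lambda)/n,
\]
which is the trace part.

Finally, $\LL/N$ is a non-degenerate quadratic form in $K$ plus a potential, and both are invariant under inner automorphisms. So the Hamiltonian is $N$ times an invariant function, plus the momentum mapping paired with $\pm A$. These constraints are first class.\hfill$\Box$

\medskip
The gauge group in Proposition 3 contains the dilation generated by $\ad_{e_0}$. The restriction to unimodular automorphisms found in \cite{Schirmer} is thus a property of the restricted Hilbert action, and it disappears for this Lagrangian.

In class A the restricted Hilbert action with inner shifts gives Einstein's equations \cite{MT,PS}. Hence the vacuum Bianchi models, with any cosmological constant, have a first order action principle in metric, lapse and shift exactly in class A and type V. For types III, IV, VI$_a$ and VII$_a$ the non-potential force cannot be removed by a different Lagrangian. Nor can it be removed by a change of metric variables or by a multiplier matrix in the field equations.

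The theorem concerns open sets of solutions, so it does not affect the Hamiltonians of special subfamilies such as the diagonal type VI models. It also makes no claim about models with matter, about Lagrangians with higher derivatives or further dynamical variables, or about conserved two-forms for which the components of the metric do not commute.

\end{document}
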